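# An elementary proof of the elimination criterion for Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uhler's elimination criterion states that the maximum likelihood estimator (MLE) in a Gaussian graphical model exists almost surely for $n$ observations if a certain elimination ideal is zero. We prove it directly from the definition of the MLE. Counting monomials gives a polynomial relation between the sufficient statistics and the trace of the estimated concentration matrix. This relation keeps the estimate bounded as a ridge penalty tends to zero. The argument uses no matrix completion theorem, convex duality, Jacobian criterion or semialgebraic geometry, and it applies unchanged to colored graphs.

## 1. Introduction

Gaussian graphical models are often fitted to data with many more variables than observations, as in the study of gene networks. The sample covariance matrix is then singular, and the likelihood may have no maximum. This raises a basic question: for a given graph, how many observations make the MLE exist almost surely?

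The models go back to Dempster [5], and Lauritzen [11] gives a general account. Buhl [4] bounded the required sample size in terms of cliques and treewidth. The main theorem of Uhler [14, Theorem 3.3], the *elimination criterion*, gives an algebraic upper bound that can be much smaller. In later terminology, it says that the maximum likelihood threshold is at most the generic completion rank. Gross and Sullivant [6] connected this bound to rigidity theory. Blekherman and Sinn [3] gave a second proof, which Homs, Kuznetsova and Stolz [8] adapted to colored graphs. Bernstein, Gortler and Theran [2] extended the bound to linear concentration models.

We give a simpler proof of Uhler's theorem. In a model with $d$ parameters, the $d$ fitted sufficient statistics and the trace of the concentration matrix are $d+1$ rational functions of those parameters, so they satisfy a polynomial equation. The trace can tend to infinity only where the leading coefficient of this equation vanishes. Under the hypothesis of the criterion, the data almost surely avoid that locus.

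Section 2 fixes notation and proves two classical lemmas. Section 3 contains the proof of the criterion and compares it with the earlier ones. In Section 4 we check the hypothesis by hand for grids, and in Section 5 we treat colored graphs.

## 2. Likelihood and sufficient statistics

Let $G=([m],E)$ be an undirected graph with a loop at every vertex, and put $d=|E|$. For a symmetric $m\times m$ matrix $M$, write $M_G$ for the vector of its $d$ entries indexed by $E$. Let $\mathcal L_G$ be the $d$-dimensional space of real symmetric matrices that vanish outside $E$, and set

$$
\mathcal K_G=\{K\in\mathcal L_G: K\succ0\},\qquad
\overline{\mathcal K}_G=\{K\in\mathcal L_G: K\succeq0\}.
$$

The model consists of the distributions $\mathcal N(0,K^{-1})$ with $K\in\mathcal K_G$. The entries of a positive semidefinite matrix are bounded in absolute value by its trace, so the sets $\{K\in\overline{\mathcal K}_G:\operatorname{tr}K\le R\}$ are compact.

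Let the columns of $X\in\mathbb R^{m\times n}$ be $n$ independent observations, and let $S=\frac1nXX^T$. The likelihood is a constant multiple of $L_S(K)^{n/2}$, where

$$
L_S(K)=\det(K)\,e^{-\operatorname{tr}(SK)}.
$$

This function is continuous in $(S,K)$. It is positive on $\mathcal K_G$ and zero on the rest of $\overline{\mathcal K}_G$. Hence an MLE of the concentration matrix is the same thing as a maximizer of $L_S$ on the closed cone $\overline{\mathcal K}_G$, and its inverse is the MLE of the covariance matrix. There is at most one maximizer, because $\log\det$ is strictly concave.

Dempster's completion theorem [5] says that the MLE exists exactly when $S_G$ lies in the cone $\mathcal C_G=\{\Sigma_G:\Sigma\succ0\}$. We need only the easy case of a nonsingular $S$.

**Lemma 2.1.** *If $S\succ0$, then the MLE $\hat K$ exists and $(\hat K^{-1})_G=S_G$.*

*Proof.* Choose $\varepsilon>0$ with $S\succeq\varepsilon I$. On $\overline{\mathcal K}_G$ we have $L_S(K)\le(\operatorname{tr}K)^m e^{-\varepsilon\operatorname{tr}K}$, which tends to zero as $\operatorname{tr}K\to\infty$. By compactness, $L_S$ has a maximizer $\hat K$. It lies in $\mathcal K_G$, which is open in $\mathcal L_G$. Differentiating $\log L_S$ gives $\operatorname{tr}((\hat K^{-1}-S)H)=0$ for all $H\in\mathcal L_G$, that is, $(\hat K^{-1})_G=S_G$. ∎

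The second lemma is the familiar fact that $d+1$ rational functions of $d$ variables are algebraically dependent.

**Lemma 2.2.** *For any $p_0,\dots,p_d,q\in\mathbb Q[y_1,\dots,y_d]$, there is a nonzero polynomial $P$ over $\mathbb Q$ such that $P(p_0/q,\dots,p_d/q)=0$ wherever $q\ne0$.*

*Proof.* Let $c$ bound the degrees of the given polynomials. The $(N+1)^{d+1}$ products

$$
\prod_{i=0}^d p_i^{a_i}q^{N-a_i},\qquad 0\le a_i\le N,
$$

have degree at most $c(d+1)N$. They therefore lie in a vector space of dimension at most $(c(d+1)N+1)^d$, and for large $N$ they satisfy a nontrivial linear relation. Divide this relation by $q^{(d+1)N}$. ∎

## 3. Geometry of the elimination criterion

We first show that the MLE can fail to exist only when the sufficient statistic lies on a fixed hypersurface.

**Proposition 3.1.** *There is a nonzero polynomial $f\in\mathbb Q[t_1,\dots,t_d]$ such that the MLE exists for every $S\succeq0$ with $f(S_G)\ne0$.*

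*Proof.* The $d$ entries of $(K^{-1})_G$ and the number $1/\operatorname{tr}K$ are rational functions of the $d$ coordinates of $K\in\mathcal L_G$, with common denominator $\det(K)\operatorname{tr}K$. By Lemma 2.2, some nonzero polynomial $P(t,u)$ satisfies

$$
P\Bigl((K^{-1})_G,\ \frac1{\operatorname{tr}K}\Bigr)=0
\qquad\text{for all }K\in\mathcal K_G. \tag{1}
$$

Since $1/\operatorname{tr}K\neq0$, we may cancel any factor $u$ from $P$. Then $f(t):=P(t,0)$ is a nonzero polynomial.

Let $S\succeq0$ with $f(S_G)\ne0$, and put $S_j=S+I/j$ for $j=1,2,\dots$. By Lemma 2.1, the MLE $K_j$ for $S_j$ exists, and (1) becomes

$$
P\Bigl((S_j)_G,\ \frac1{\operatorname{tr}K_j}\Bigr)=0 .
$$

If $\operatorname{tr}K_j$ tended to infinity, the limit of this equation would be $f(S_G)=0$. So a subsequence has bounded trace, and a further subsequence converges to some $\hat K\in\overline{\mathcal K}_G$. For each $K\in\overline{\mathcal K}_G$, passing to the limit in $L_{S_j}(K_j)\ge L_{S_j}(K)$ gives $L_S(\hat K)\ge L_S(K)$. Thus $\hat K$ is the MLE for $S$. ∎

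**Example 3.2.** Let $G$ be the path with edges $12$ and $23$. For $K\in\mathcal K_G$ write $K^{-1}=(s_{ij})$, $D_1=s_{11}s_{22}-s_{12}^2$ and $D_2=s_{22}s_{33}-s_{23}^2$. The closed form for decomposable models [11, Section 5.3] gives

$$
\operatorname{tr}K=\frac{s_{11}+s_{22}}{D_1}+\frac{s_{22}+s_{33}}{D_2}-\frac1{s_{22}}.
$$

Clearing denominators yields a relation (1) with $f=s_{22}D_1D_2$. For $S\succeq0$, the condition $f(S_G)\neq0$ says that both clique submatrices of $S$ are positive definite.

Now fix a coefficient field $F\subseteq\mathbb C$, such as $\mathbb Q$, $\mathbb R$ or $\mathbb C$. Let $J_n\subseteq F[s_{ij}:i\le j]$ be generated by the $(n+1)\times(n+1)$ minors of the symmetric $m\times m$ matrix of unknowns $(s_{ij})$. The elimination ideal is

$$
I_{G,n}=J_n\cap F[s_{ij}:ij\in E].
$$

To pass from this ideal to matrices, we use Hilbert's Nullstellensatz [10, Chapter IX, §1]: if a polynomial over $F$ vanishes at every complex zero of a polynomial ideal over $F$, then some power of it belongs to that ideal.

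**Theorem 3.3 (Elimination criterion, Uhler [14]).** *Suppose that $I_{G,n}=0$. Then, for a sample of size $n$, the MLE exists almost surely.*

*Proof.* Take $f$ from Proposition 3.1, and consider the polynomial

$$
g(X)=f\bigl((\tfrac1nXX^T)_G\bigr)
$$

in the $mn$ entries of $X$. Suppose that $g$ is the zero polynomial. A complex quadratic form of rank at most $n$ is a sum of $n$ squares of linear forms, so every complex zero of $J_n$ equals $\frac1nXX^T$ for some $X\in\mathbb C^{m\times n}$. Hence $f$, regarded as a polynomial in the edge unknowns, vanishes at all complex zeros of $J_n$. A power of $f$ is then a nonzero element of $I_{G,n}$, contrary to the hypothesis.

So $g$ is nonzero. Its real zero set has Lebesgue measure zero, by Fubini's theorem and induction on the number of variables. Since $X$ has a density, $f(S_G)=g(X)\ne0$ almost surely, and Proposition 3.1 applies. ∎

The proof covers every data matrix $X$ that has a density, and it places the exceptional samples in a proper algebraic subset. If the hypothesis is stated as dominance of the projection $M\mapsto M_G$ on matrices of rank at most $n$, as in [3], the Nullstellensatz is not needed.

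**Remark 3.4 (Earlier proofs).** Uhler's proof [14] starts from the completion theorem and compares dimensions. The projected variety of matrices of rank at most $n$ has dimension $d$, while $\partial\mathcal C_G$ has smaller dimension. The printed argument is brief, but it takes for granted that the Lebesgue null set $\partial\mathcal C_G$ then has probability zero under the law of $S_G$. This is true, but it needs an argument, because $S$ has no density when $n<m$. One can use generic smoothness to show that $S_G$ has a density. Alternatively, the Tarski–Seidenberg theorem shows that $\partial\mathcal C_G$ is semialgebraic and hence lies in a hypersurface.

The proofs in [3, Section 1] and [8, Section 3.1] use generic smoothness, or equivalently the Jacobian criterion, to obtain a surjective differential at a generic point. They then identify the tangent space to the variety of low-rank matrices, and relate it to the existence of the MLE through positive definite completions or cone duality.

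The proof above needs none of these steps. The usual proof of the Jacobian criterion itself begins with Lemma 2.2: one extends to a transcendence basis, takes a minimal relation for each variable, and differentiates these relations. Here the lemma is used once, any nonzero relation will do, and only its continuity matters.

**Remark 3.5 (Sources of the ideas).** That $\partial\mathcal C_G$ lies in a hypersurface is known. Sturmfels and Uhler [13] describe its defining polynomial by projective duality, and our $f$ may have additional factors. Detecting solutions that escape to infinity by a leading coefficient is also classical. It underlies Jelonek's description of the nonproperness set of a polynomial map [9], and Rodriguez and Tang [12] study that set for the likelihood equations of discrete models. Replacing $S$ by $S+\varepsilon I$ is standard ridge regularization. Our contribution is to combine these devices into a proof of Theorem 3.3.

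## 4. Small graphs and grids

In [14], the criterion is applied to a graph on six vertices by a Gröbner basis computation, and the $3\times3$ grid is then handled by a clique sum. Both cases follow from a result of Gross and Sullivant [6, Section 3]; see also Ben-David [1]. For completeness we include a direct version of the vertex addition argument behind it.

**Proposition 4.1.** *If every vertex of $G$ has at most $n-1$ neighbors with a larger label, then $I_{G,n}=0$.*

*Proof.* Let $x_1,\dots,x_m\in\mathbb R^n$ be the rows of $X$. Every element of $I_{G,n}$ vanishes under the substitution $s_{ij}=x_i\cdot x_j$. We show by induction on $m$ that no nonzero polynomial $h$ in the edge unknowns does so. The case $m=0$ is trivial.

Let $B$ be the set of neighbors of vertex $1$ other than itself. Regard $h$ as a polynomial in $s_{11}$ and $(s_{1j})_{j\in B}$, with coefficients that are polynomials in the edge unknowns of $G-1$. By induction, some coefficient is nonzero for almost every $(x_2,\dots,x_m)$. Fix such a choice for which the vectors $x_j$, $j\in B$, are also linearly independent.

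Since $|B|<n$, there is a unit vector $w$ orthogonal to these vectors. For each $b\in\mathbb R^B$, their span contains a unique $v(b)$ with $v(b)\cdot x_j=b_j$ for all $j\in B$, and $v(b)$ is linear in $b$. Taking $x_1=v(b)+\lambda w$ gives $s_{1j}=b_j$ and $s_{11}=\|v(b)\|^2+\lambda^2$. These values cover the nonempty open set $\{(s_{11},b):s_{11}>\|v(b)\|^2\}$, on which a nonzero polynomial cannot vanish identically. ∎

**Corollary 4.2.** *Let $G$ be a rectangular grid with at least two vertices, or the graph on six vertices with edges $12,14,23,25,36,45,46,56$. The MLE exists almost surely for $n\ge3$, and it never exists for $n=1$.*

*Proof.* Label the grid row by row. In both cases each vertex has at most two neighbors with a larger label, so Proposition 4.1 and Theorem 3.3 give the first claim.

For $n=1$, choose a nonzero vector $v$ that is supported on two adjacent vertices and orthogonal to the observation. For $\lambda>0$ we have $I+\lambda vv^T\in\mathcal K_G$, and $L_S(I+\lambda vv^T)=(1+\lambda\|v\|^2)L_S(I)$ is unbounded. ∎

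This recovers Theorem 5.1 and Corollary 5.3 of [14], where three observations suffice for graphs of treewidth three.

## 5. Colored Gaussian graphical models

A coloring $\mathcal G$ of the vertices and edges of a graph requires the entries of $K$ within each color class to be equal [7]. Let $A_1,\dots,A_d$ be the symmetric $0/1$ matrices of the vertex and edge color classes. The concentration matrices are the positive definite elements of $\mathcal L_{\mathcal G}=\operatorname{span}(A_1,\dots,A_d)$. Put

$$
M_{\mathcal G}=\bigl(\operatorname{tr}(A_1M),\dots,\operatorname{tr}(A_dM)\bigr),\qquad
I_{\mathcal G,n}=\{h\in F[t_1,\dots,t_d]: h(S_{\mathcal G})\in J_n\},
$$

where $S$ is the matrix of unknowns. Equivalently, $I_{\mathcal G,n}$ is obtained by eliminating the $s_{ij}$ from $J_n+\langle t_k-\operatorname{tr}(A_kS):1\le k\le d\rangle$. The criterion is used in this form in [14, Section 6].

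**Theorem 5.1.** *Suppose that $I_{\mathcal G,n}=0$. Then, for a sample of size $n$, the MLE in the colored model exists almost surely.*

*Proof.* Lemma 2.1 and Proposition 3.1 use only three properties of the model, and all three hold here:

- The space $\mathcal L_{\mathcal G}$ contains a positive definite matrix.
- This space and the linear map $M\mapsto M_{\mathcal G}\in\mathbb R^d$ are defined over $\mathbb Q$, and $\dim\mathcal L_{\mathcal G}=d$.
- We have $M_{\mathcal G}=0$ exactly when $\operatorname{tr}(MH)=0$ for all $H\in\mathcal L_{\mathcal G}$.

So there is a nonzero $f$ such that the MLE exists whenever $S\succeq0$ and $f(S_{\mathcal G})\neq0$. If $f((\frac1nXX^T)_{\mathcal G})$ were the zero polynomial in $X$, a power of $f$ would lie in $I_{\mathcal G,n}$, as in the proof of Theorem 3.3. Hence it is nonzero almost surely. ∎

With $\mathbb R$ in place of $\mathbb Q$ and $F$, the same argument applies to any linearly independent real symmetric matrices $A_1,\dots,A_d$ whose span contains a positive definite matrix. This gives the bound for linear concentration models in [2, Theorem 4.5].

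## 6. Conclusion

The elimination criterion follows from one polynomial relation between the sufficient statistics and the trace of the MLE, together with compactness. The resulting polynomial $f$ depends on the model but not on the sample size, and the MLE exists almost surely whenever $f$ does not vanish identically on the statistics of $n$ observations. The condition $I_{G,n}=0$ guarantees this without any knowledge of $f$. That condition is not necessary in general, as the graph $K_{5,5}$ shows [3]. It would be interesting to find families of nonchordal graphs for which $f$ can be described well enough to give sharper bounds.
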